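\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\feeds}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Failure of Boundary Data Homogenization]{Failure of Boundary Data Homogenization for Nonlinear Divergence Form Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that periodic oscillating Dirichlet data need not homogenize for nonlinear elliptic systems. For each $\mu<1/6$ we construct a uniformly convex, $2$-homogeneous integrand whose minimizers, with a fixed trigonometric polynomial $g(x/\e)$ as boundary data, grow at least like $\e^{-\mu}$ in $L^2$ in every smooth bounded planar domain. In each higher dimension the same happens in a strictly convex analytic domain.
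\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\e\to0$ in the oscillating Dirichlet problem
\begin{equation}\label{e.main}
\left\{\begin{aligned}
&-\grad\cdot a(\grad u^\e)=0 &\text{ in }&\Omega,\\
&u^\e(x)=g(\tfrac{x}{\e}) &\text{ on }&\partial\Omega.
\end{aligned}\right.
\end{equation}
The domain $\Omega\subset\R^d$ is smooth and bounded, $u^\e$ takes values in $\R^N$, and $g$ is smooth and $\Z^d$ periodic. The operator is $a=DF$, where
\begin{equation}\label{e.convex}
F\in C^{1,1}(\R^{N\times d})\quad\hbox{and}\quad \Lambda^{-1}I\le D^2F\le \Lambda I\ \hbox{ for some }\Lambda\ge1.
\end{equation}
Thus $u^\e$ is the unique minimizer of $\int_\Omega F(\grad u)$ with the given boundary values. One expects the oscillations to die out in a thin layer, and $u^\e$ to converge to a solution whose boundary value at $x$ is a boundary layer limit $\varphi_*(n_x)$ depending on the normal direction.

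For linear systems this expectation is correct, even when the coefficients oscillate too. The solutions are uniformly bounded by Avellaneda and Lin \cite{AL}, and G\'erard-Varet and Masmoudi \cite{GVM} proved that they converge in $L^2(\Omega)$ when $\Omega$ is uniformly convex. Better rates are due to Armstrong, Kuusi, Mourrat and Prange \cite{AKMP} and to Shen and Zhuge \cite{SZ1}. Zhuge \cite{Zh} extended the convergence to domains of finite type. The limit $\varphi_*$ is studied further in \cite{Pr,SZ2,Mo}. For nonlinear scalar equations in non-divergence form there is a parallel theory, see \cite{BM,Fe,FK}.

Feldman and Zhang \cite{FZ} took up nonlinear problems in divergence form. Their stated motivation was that homogenization of problems like \eqref{e.main} had not been studied in this class. They analyzed $\varphi_*$ by one argument covering both linear systems and nonlinear scalar equations with positively $1$-homogeneous $a$, and showed that $\varphi_*$ can be discontinuous in the second case. The argument rests on a short list of qualitative properties, one of which is stability in $L^\infty$ with respect to the boundary data.

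This leaves the class containing both of theirs, that of nonlinear systems. Our main result is that in this class homogenization is false. We always use the data
\begin{equation}\label{e.g}
g(y)=(\cos2\pi y_1,\sin2\pi y_1,\cos4\pi y_1,\sin4\pi y_1,\cos2\pi y_2,\sin2\pi y_2,0,\dots,0).
\end{equation}

\begin{thm}\label{main1}
Let $d=2$ and $0<\mu<1/6$. There are $N$ and a positively $2$-homogeneous $F$ satisfying \eqref{e.convex} with the following property. For every smooth bounded domain $\Omega\subset\R^2$ there is $c>0$ such that
\[ \|u^\e\|_{L^2(\Omega)}\ge c\,\e^{-\mu}\quad\hbox{for all sufficiently small }\e.\]
If $\Omega$ is uniformly convex, there are $\Omega_0\Subset\Omega$ and $c,C>0$ such that, for all small $\e$,
\[ c\,\e^{-\mu}\le\|u^\e\|_{L^2(\Omega_0)}\le\|u^\e\|_{L^2(\Omega)}\le C\e^{-\mu}.\]
\end{thm}

In particular the theorem of G\'erard-Varet and Masmoudi has no analogue for general nonlinear systems, already in the disc and for an operator which does not oscillate. The familiar obstruction to homogenization is a flat piece of boundary with a rational normal, see for example \cite{KLS}. There the solutions stay bounded and converge along subsequences. In Theorem~\ref{main1} no subsequence converges, and the cause is the curvature of the boundary near a Cantor set of irrational normals.

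The failure persists in all dimensions in domains of finite type, where linear systems homogenize by \cite{Zh}.

\begin{thm}\label{main2}
Let $d\ge3$ and $0<\mu<1/6$. There are integers $N,m$ and a positively $2$-homogeneous $F$ satisfying \eqref{e.convex} such that, in the strictly convex analytic domain
\[ \Omega=\{x_1^2+x_2^2+(x_3^2+\dots+x_d^2)^m<1\},\]
we have $\|u^\e\|_{L^2(\Omega)}\ge c\,\e^{-\mu}$ for all sufficiently small $\e$.
\end{thm}

The limited smoothness of $F$ is not responsible for the blow-up.

\begin{thm}\label{main3}
Theorems \ref{main1} and \ref{main2} also hold with a real analytic $F$, if homogeneity is replaced by the existence of $\lim_{t\to\infty}t^{-2}F(tP)$. In particular there is a real analytic integrand satisfying \eqref{e.convex} whose minimizers in the disc obey no bound, even on a fixed interior subdomain, in terms of the supremum of their boundary values.
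\end{thm}

The supremum bounds for nonlinear systems that we know of either involve a norm of the gradient of the data, as in Campanato \cite{Ca}, or assume special structure, as in Leonetti and Siepe \cite{LS}. Theorem~\ref{main3} shows that some such restriction is needed even in the plane, where minimizers are smooth.

Our $N$ and $\Lambda$ are large and depend on $\mu$. We do not prove that the exponent $1/6$ is optimal, and we make no claim about uniformly convex domains in dimension $d\ge3$.

Several ingredients of the proof come from elsewhere. Choosing a solution first and an integrand afterwards, with a quadratic null Lagrangian providing the flux, is the method of \v{S}ver\'ak and Yan \cite{SY} for singular minimizers; see also Mooney and Savin \cite{MS}. Our formula for $F$ is a version, allowing errors, of the extension formula of Azagra, Le Gruyer and Mudarra \cite{ALM}. Lemma~\ref{lem: plis} adapts the counterexamples to unique continuation of Pli\'s \cite{Pl}, Rosay \cite{Ro}, and Coffman and Pan \cite{CP}. The singular minimizers in \cite{SY,MS} are single homogeneous maps. Here one integrand has to accommodate about $\log\frac1\e$ interacting scales, for all small $\e$ and all domains at once. Doing so, by following the continued fraction expansion of the slope of the boundary, is the main new step.

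\subsection{Notation} We identify $\R^2$ with $\C$, and $\R^{2m}$ with $\C^m$. The gradient of a map $\C\to\C^m$ is a pair $P=(P_1,P_2)\in\C^m\times\C^m$, and we put
\[ P^\pm=\tfrac12(P_1\mp iP_2),\qquad J(P)=|P^+|^2-|P^-|^2.\]
So $(\grad f)^+=\partial f$ and $(\grad f)^-=\bar\partial f$. Since $J(\grad f)$ is a sum of Jacobians, $\grad\cdot DJ(\grad f)=0$ for every smooth $f$. Uniformly convex domains are bounded and smooth, with positive curvature.

Unless stated otherwise $C$ and $c$ are absolute constants, and $\asymp$ means comparable up to such constants. A subscript, as in $C_M$, records further dependence.

\section{Explanation of the blow-up mechanism}\label{sec: outline}

This section is heuristic and is not used in the proofs. We work in $\Omega_\e=\e^{-1}\Omega$ and look for an approximate solution $(w,f)$. Here $w$ is the harmonic extension of the six nonzero components of $g$, and $f$ is a sum of compactly supported bumps, which we call cells. Such a pair solves the Euler--Lagrange equation of the indefinite form $Q=|\grad w|^2+J(\grad f)$. It also solves that of a uniformly convex integrand, provided $Q$ is uniformly positive on \emph{differences} of its gradients.

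The Jacobian of a cell has mean zero. We arrange that it is negative only in a small region, the intake, and positive in a much larger one, the supply. The intake of each cell has to lie in the supply of other cells, or of $w$. Since the condition concerns differences, the cell must also be a sufficiently contracting function of those which supply it. Recall that a planar cell of amplitude $A$ has energy of order $A^2$, whatever its size.

\emph{First stage.} Where the slope of $\partial\Omega_\e$ is badly approximable, the lattice points within distance $1/r$ of the boundary are about $r$ apart. To each we attach a cell of size $r$, which records $r$ times its offset from the boundary. When $r$ is replaced by $Mr$, each new cell can draw on $M$ old ones. On the other hand the offset is magnified by $M$, which costs a factor $M^2$ in energy. So $A^2\approx1/r$ is affordable. The slope and the curvature are magnified by $M^2$ and $M^3$, but they can be recovered at no further cost by fitting a parabola to $M$ offsets.

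\emph{Second stage.} At scale $r$ the relevant slopes form about $r^2$ Farey intervals, corresponding to boundary arcs of length $\e^{-1}r^{-2}$. When $r\approx\e^{-1/3}$ each arc carries a single cell. The cells now form a Cantor set, which can be merged by running back up the Farey tree with little loss of energy. The energy which reaches the interior is $r^2\cdot r^{-1}=\e^{-1/3}$, and so the amplitude is $\e^{-1/6}$.

Every step loses a constant factor. It is essential that this factor does not depend on $M$, for then the total loss is only $\e^{C/\log M}$.

In Section~\ref{sec: background} we reduce the existence of $F$ to an inequality for differences. Section~\ref{sec: profile} constructs the profile of a cell and Section~\ref{sec: cells} places the cells. The inequality is checked in Section~\ref{sec: monotone}, and the theorems follow in Section~\ref{sec: blowup}.

\section{Background Results}\label{sec: background}

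\subsection{Convex extension} The following lemma will produce the integrand.

\begin{lem}\label{lem: ext}
Let $Q$ be a quadratic form on a Euclidean space with $|Q(P)|\le|P|^2$, and let $0<\lambda\le1$. Let $\mathcal X$ be a nonempty set of pairs $(X,e)$, $e\ge0$, which is invariant under multiplication by positive numbers. Suppose that
\[ Q(X-X')\ge\lambda|X-X'|^2-e^2-e'^2\quad\hbox{for all }(X,e),(X',e')\in\mathcal X.\]
Then there is a positively $2$-homogeneous $F$ satisfying \eqref{e.convex} such that $|DF(X)-DQ(X)|\le C_\lambda e$ for all $(X,e)\in\mathcal X$.
\end{lem}

\begin{proof}
Let $T_X(P)=Q(P)-Q(P-X)$, the affine function tangent to $Q$ at $X$. Put
\[ q^-_{X,e}=T_X+\tfrac\lambda4|P-X|^2-e^2,\qquad q^+_{X,e}=T_X+\tfrac3\lambda|P-X|^2+e^2.\]
With $Y=X'-X$ and $Y_1=P-X'$ the hypothesis gives
\[ q^+_{X',e'}-q^-_{X,e}\ge\lambda|Y|^2-2|Y||Y_1|+\tfrac3\lambda|Y_1|^2-\tfrac\lambda2(|Y|^2+|Y_1|^2)\ge0.\]
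Hence $G=\inf_{\mathcal X}q^+_{X,e}-\frac\lambda4|P|^2$ lies above each of the affine functions $q^-_{X,e}-\frac\lambda4|P|^2$. It is positively $2$-homogeneous and satisfies
\[ G(P+h)+G(P-h)-2G(P)\le\tfrac6\lambda|h|^2.\]
Its convex envelope $\hat G$ has the same properties; for the last one, translate all points of a convex combination by $\pm h$. So $F=\hat G+\frac\lambda4|P|^2$ satisfies \eqref{e.convex}, and $q^-_{X,e}\le F\le q^+_{X,e}$. By convexity
\[ (DF(X)-DQ(X))\cdot h\le\tfrac3\lambda|h|^2+2e^2\quad\hbox{for all }h.\]
Optimizing in $h$ finishes the proof.
\end{proof}

\subsection{The harmonic boundary layer} Let $\Omega\subset\R^2$ be uniformly convex and $\Omega_\e=\e^{-1}\Omega$. For $\xi\in\{(1,0),(2,0),(0,1)\}$ let $w_\xi$ be the harmonic function in $\Omega_\e$ with boundary values $e^{2\pi i\xi\cdot y}$. We write $w=(w_\xi)_\xi$, a map into $\C^3$.

Fix a tubular neighborhood of $\partial\Omega$ of width $h_0$. If $y\in\Omega_\e$ has distance $h<h_0/\e$ to the boundary, let $y^*$ be the nearest boundary point and $T=T_1+iT_2$ the positively oriented unit tangent there. Define $P^0(y)=(P_\xi)_\xi$ by
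\begin{equation}\label{e.P0}
\begin{gathered}
P_\xi^+=2\pi i\,\bar T(\xi\cdot T)_+E_\xi,\qquad P_\xi^-=-2\pi i\,T(\xi\cdot T)_-E_\xi,\\
E_\xi=\exp(2\pi i\,\xi\cdot y^*-2\pi|\xi\cdot T|h),
\end{gathered}
\end{equation}
where $t_\pm=\max\{\pm t,0\}$. This is the gradient of the solution in the tangent half-plane. For all other $y$ put $P^0(y)=0$.

\begin{lem}\label{lem: harmonic}
We have $\|\grad w-P^0\|_{L^2(\Omega_\e)}\le C_\Omega$ for $0<\e\le1$.
\end{lem}
The proof is a direct computation, given in Appendix~\ref{sec: A}.

\section{A compactly supported cell profile}\label{sec: profile}

Given $z,z'\in\C$ and $v,v'\ge0$ we write, for any vector valued function $G$ on $\C$,
\[ [G]=vG(z)-v'G(z').\]
Inequalities between brackets are meant for all $z,z',v,v'$ unless we say otherwise. For two such functions $I,S$ and an open set $O$ we write $I\feeds S$ in $O$ if there are $m$, $\lambda>0$ and $\Gamma\in C_c^\infty(O;\C^m)$ such that
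\begin{equation}\label{e.feeds}
J([\grad\Gamma])\ge\lambda|[\grad\Gamma]|^2+|[S]|^2-|[I]|^2.
\end{equation}
This holds with $\Gamma=0$ when $|[S]|\le|[I]|$. Taking direct sums of the maps $\Gamma$ shows that the relation is transitive, and that $I_k\feeds S_k$ for finitely many $k$ implies $(I_k)_k\feeds(S_k)_k$. It is also preserved by translating or dilating the plane, and by multiplying both sides by a constant.

For a bounded open set $O$ let $\psi_O(z)=\dist(z,\C\setminus O)\,(1,z)\in\C^2$.

\begin{lem}\label{lem: probe}
Let $\phi\ge0$ be Lipschitz on $\C$ and positive on a compact set $E$. If $z\in E$, $z'\in\C$, $v>0$, $v'\ge0$, and $\mm,\mm'$ are unit vectors, then
\begin{multline}\label{e.probe}
v\min\{1,|1-\tfrac{v'}v|+|z-z'|+|\mm-\mm'|\}\\
\le C|v\phi(z)(1,z)\otimes\mm-v'\phi(z')(1,z')\otimes\mm'|.
\end{multline}
If $G$ is Lipschitz and supported in $E$, and $\mm(\cdot)$ is any field of unit vectors, then
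\begin{equation}\label{e.probe2}
|[G]|\le C\|G\|_{W^{1,\infty}}|[\phi\,(1,z)\otimes\mm]|.
\end{equation}
Here $C$ depends only on $E$, $\min_E\phi$ and the Lipschitz constant of $\phi$.
\end{lem}

\begin{proof}
We may assume that $v=1$ and that the norm $\eta$ on the right of \eqref{e.probe} is small. Let $Y=\phi(z)\mm$ and $Y'=v'\phi(z')\mm'$. Then $|Y-Y'|\le\eta$ and $|zY-z'Y'|\le\eta$. So $|Y'|\ge c$ and $|z-z'||Y'|\le C\eta$, and hence $\phi(z')=\phi(z)+O(\eta)$. Comparing the lengths and directions of $Y$ and $Y'$ gives \eqref{e.probe}.

For \eqref{e.probe2} we may assume by symmetry that $z\in E$, and that either $z'\notin E$ or $v\ge v'$. In both cases $|[G]|$ is at most $C\|G\|_{W^{1,\infty}}$ times the left side of \eqref{e.probe}.
\end{proof}

\subsection{Enlarging a disc} A map satisfying \eqref{e.feeds} obeys an elliptic inequality away from the support of $I$, and yet has compact support. So we need a failure of unique continuation, in a form which applies to differences.

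\begin{lem}\label{lem: plis}
There are $0<r_0<r_1<1$ such that $C\psi_{B_{r_0}}\feeds\psi_{B_{r_1}}$ in $B_2$.
\end{lem}

\begin{proof}
For a smooth function $\omega$ supported in $[-3,3]$ put
\[ \Phi_\omega(s,\vartheta)=\sum_{j\in\Z}\omega(s-j)e^{-ij^2\vartheta}\,\mathbf e_{j\bmod10}\in\C^{10}.\]
Let $\chi(s)=\exp(-1/(9-s^2))$ on $(-3,3)$, extended by zero, and set $\Phi=\Phi_\chi$ and $\nn=\Phi/|\Phi|$. We claim that
\begin{equation}\label{e.phases}
|\Phi_\omega(s,\vartheta)-\Phi_\omega(s',\vartheta')|\le C_\omega\eta,\quad\hbox{where }\eta=|\nn(s,\vartheta)-\nn(s',\vartheta')|.
\end{equation}
We may assume that $\eta$ is small. The moduli of the entries of $\nn$ define a smooth embedding of $\R/10\Z$. Indeed the largest entry locates $s$ within $1/2$, and its ratio to the next entry has nonzero derivative because $(\log\chi)''<0$. So $|s'-k-s|\le C\eta$ for some $k\in10\Z$. It follows that
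\[ |e^{-ij^2\vartheta}-e^{-i(j+k)^2\vartheta'}|\le C\eta \]
for the three integers $j$ nearest to $s$. The third differences of $j^2$ vanish, so the same bound holds whenever $|j-s|\le4$. This proves \eqref{e.phases}.

Write $z=e^{-t+i\vartheta}$ and $s=t^{-3}$. For $0<t\le1$ define
\[ \Gamma(z)=e^{-t^{-5}/5}\,(z,z^2)\otimes\Phi(s,\vartheta).\]
Extend $\Gamma$ smoothly to $B_1$, and by zero outside. The result is smooth. We have $2z\partial=-\partial_t-i\partial_\vartheta$ and $2\bar z\bar\partial=-\partial_t+i\partial_\vartheta$, as well as
\[ \partial_te^{-t^{-5}/5}=s^2e^{-t^{-5}/5},\qquad \partial_ts=-3t^2s^2,\qquad j^2=s^2\big(1-t^3(s-j)\big)^2.\]
With $\phi=s^2e^{-t^{-5}/5}|\Phi|$ this gives
\[ \partial\Gamma=-\phi\,\big((1,z)\otimes\nn+t^2R^+\big),\qquad\bar\partial\Gamma=\phi\,t^2R^-.\]
Here $R^\pm$ are finite sums of terms $k(z)\otimes\Phi_\omega/|\Phi|$, with $k$ smooth on the closed annulus. By \eqref{e.phases} they are bounded Lipschitz functions of $(z,\nn)$. On $\{t\le t_0\}$ the supremum and the Lipschitz constant of $t^2R^\pm$ are therefore at most $Ct_0$.

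Extend $\phi$ by zero outside $B_1$. Absorb it into $v,v'$ and apply \eqref{e.probe}, with the constant function $1$, at the point with the larger weight. For small $t_0$ we find
\begin{equation}\label{e.outer}
|[\bar\partial\Gamma]|\le\tfrac12|[\partial\Gamma]|,\qquad|[\partial\Gamma]|\ge\tfrac12|[\phi\,(1,z)\otimes\nn]|\qquad\hbox{if }|z|,|z'|\ge e^{-t_0}.
\end{equation}

Fix $e^{-t_0}<r'<r_0<r_1<1$ and a smooth cutoff $0\le\beta\le1$ which vanishes on $B_{e^{-t_0}}$ and equals $1$ outside $B_{r'}$. Absorbing $\beta$ into $v,v'$ in \eqref{e.outer} gives, now for all $z,z'$,
\[ J([\beta\grad\Gamma])\ge c|[\beta\grad\Gamma]|^2+c|[\beta\phi\,(1,z)\otimes\nn]|^2.\]
Split $\psi_{B_{r_1}}$ into a part compactly supported in $B_{r_0}$ and a part supported in $\{r'\le|z|\le r_1\}$. Then \eqref{e.probe2} gives
\[ |[(1-\beta)\grad\Gamma]|\le C|[\psi_{B_{r_0}}]|,\qquad|[\psi_{B_{r_1}}]|\le C|[\psi_{B_{r_0}}]|+C|[\beta\phi\,(1,z)\otimes\nn]|.\]
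By Young's inequality a constant multiple of $\Gamma$ has the required property.
\end{proof}

\subsection{Reaching the rest of a cone} From now on
\[ \cone=\{z_1+iz_2:z_2>4|z_1|\},\qquad U=B(i,\tfrac1{20}),\qquad\langle z\rangle=1+|z|+\dist(z,\partial\cone)^{-1},\]
and all relations $\feeds$ are in $\cone$.

\begin{lem}\label{lem: cover}
There is $n_0$ such that $C\|G\|_*\psi_U\feeds G$ for every Lipschitz $G$ with compact support in $\cone$, with any number of components, where
\[ \|G\|_*=\|\langle z\rangle^{n_0}(|G|+|\grad G|)\|_{L^\infty}.\]
\end{lem}

\begin{proof}
For a disc $D=B(z_0,r)$ let $\hat\psi_D=\psi_{B_1}((\cdot-z_0)/r)$. A fixed number of applications of Lemma~\ref{lem: plis}, followed by \eqref{e.probe2}, gives $C\hat\psi_D\feeds\hat\psi_{10D}$ in $C_1D$, for an absolute constant $C_1\ge10$.

Call $D$ a Whitney disc if $r=\dist(z_0,\partial\cone)/(2C_1)$. For intersecting Whitney discs $D,D'$ we get $C\hat\psi_D\feeds\hat\psi_{D'}$ from \eqref{e.probe2}. The Whitney disc centered at $z_0$ is joined to the one centered at $i$, which is compactly contained in $U$, by a chain of at most $C\log\langle z_0\rangle$ Whitney discs. Hence $C\langle z_0\rangle^{C_2}\psi_U\feeds\hat\psi_D$ for an absolute $C_2$.

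Choose Whitney discs $D_k$ with centers $z_k$ and bounded overlap, and a standard partition of unity subordinate to the $\frac12D_k$. Then $\sum_k\langle z_k\rangle^{-10}<\infty$. By \eqref{e.probe2} and the Cauchy--Schwarz inequality,
\[ |[G]|^2\le C\|G\|_*^2\sum_k\langle z_k\rangle^{12-2n_0}|[\hat\psi_{D_k}]|^2,\]
where only the finitely many discs meeting $\supp G$ are included. Take the direct sum of the relations for these discs, and $n_0\ge C_2+11$.
\end{proof}

\subsection{Spreading with bounded loss} Lemma~\ref{lem: cover} loses a power of the distance. The next lemma spreads over a region of size $n$ with a loss independent of $n$. Let
\[ V=\bigcup_{1/4<t<40}tB(i,\tfrac15),\qquad V_0=\bigcup_{1/2\le t\le32}t\overline B(i,\tfrac1{10}),\]
so that $V_0\subset V\Subset\cone$.

\begin{lem}\label{lem: spread}
For all large integers $n$ we have $C\psi_U\feeds n^{-1}\psi_V(\cdot/n)$, with $C$ independent of $n$.
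\end{lem}

\begin{proof}
We move a wave packet by powers of the Beurling transform. Let $\Theta(\xi)=2\grad\arg\xi=2i/\bar\xi$, a diffeomorphism of $\C\setminus\{0\}$. Take $b_0\in C_c^\infty(\Theta^{-1}(\cone))$ which is positive on $\Theta^{-1}(\overline V)$. Put $b=(b_0,\Theta b_0+\frac{2i}n\bar\partial b_0)$, whose derivatives are bounded uniformly in $n$. Define
\[ I_j(z)=\int e^{iz\cdot\xi}(\bar\xi/\xi)^j\,b(\xi)\,d\xi,\qquad\Gamma_j(z)=\int e^{iz\cdot\xi}(\bar\xi/\xi)^j\,\frac{2b(\xi)}{i\xi}\,d\xi,\]
where $z\cdot\xi$ is the real scalar product. Then $\bar\partial\Gamma_j=I_j$ and $\partial\Gamma_j=I_{j+1}$. An integration by parts shows that $I_n=I_n^1\,(1,z/n)$, where $I_n^1$ is the first component.

The phase $z\cdot\xi-2j\arg\xi$ has gradient $z-j\Theta(\xi)$. Let $E\subset\cone$ be a compact neighborhood of $\Theta(\supp b_0)$. By nonstationary phase, for $z\notin jE$ all derivatives of $\Gamma_j$ are $O((j+|z|)^{-k})$ for every $k$. Choose $\chi\in C_c^\infty(\cone)$ with $0\le\chi\le1$ and $\chi=1$ near $E$, and let $\chi_j=\chi(\cdot/j)$. Define $G_n=\chi_nI_n$ and, for $1\le j<n$,
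\[ G_j=\bar\partial(\chi_j\Gamma_j),\qquad R_j=\partial(\chi_j\Gamma_j)-G_{j+1}.\]
For large $j$ the function $R_j$ vanishes on $jE$, and on its support $\langle z\rangle\le Cj$. Thus $\|G_1\|_*\le C$ and $\|R_j\|_*\le Cj^{-3}$.

Let $\eta_j=(2j)^{-2}$, $k_1=1$ and $k_{j+1}^2=(1-2\eta_j)k_j^2$, so that $c\le k_j\le1$. Put $\Gamma=(k_j\chi_j\Gamma_j)_{1\le j<n}$. From $|x+x'|^2\ge(1-\eta_j)|x|^2-\eta_j^{-1}|x'|^2$ we obtain
\begin{align*}
J([\grad\Gamma])&=\sum_{j<n}k_j^2\big(|[G_{j+1}+R_j]|^2-|[G_j]|^2\big)\\
&\ge k_n^2|[G_n]|^2+\sum_{j<n}\eta_jk_j^2|[G_{j+1}]|^2-|[G_1]|^2-\sum_{j<n}4j^2|[R_j]|^2.
\end{align*}
Hence $(2G_1,(3jR_j)_{j<n})\feeds cG_n$, with a $\lambda$ depending on $n$. The left side has bounded $\|\cdot\|_*$ norm, so Lemma~\ref{lem: cover} gives $C\psi_U\feeds G_n$.

It remains to bound $|[G_n]|$ from below. For $z\in\cone$ the phase $z\cdot\xi-2\arg\xi$ has the single nondegenerate critical point $\Theta^{-1}(z)$. Call its critical value $\varphi(z)$. By stationary phase with parameters \cite[Section 7.7]{Ho}, the functions $ne^{-in\varphi(z)}I_n^1(nz)$ converge in $C^1_{loc}(\cone)$ to $b_0(\Theta^{-1}(z))$ times a nonvanishing smooth function. So the functions $\phi_n(z)=n\chi(z)|I_n^1(nz)|$ are uniformly Lipschitz, and uniformly positive on $\overline V$ for large $n$. Now $nG_n(nz)$ is $\phi_n(z)(1,z)$ times a number of modulus one. Therefore \eqref{e.probe2} gives $|[n^{-1}\psi_V(\cdot/n)]|\le C|[G_n]|$.
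\end{proof}

For a large integer $M$ let
\[ W=\bigcup_{1<t<500M}tB(i,\tfrac15),\qquad W_0=\bigcup_{100\le t\le400M}t\overline B(i,\tfrac1{10}).\]
Taking a direct sum of the relations in Lemmas \ref{lem: cover} and \ref{lem: spread} gives the profile we will use.

\begin{prop}\label{prop: profile}
There is an absolute constant $C_0$ such that, for every large $M$, there are $\Gamma\in C_c^\infty(\cone;\C^m)$, $\lambda\in(0,\frac12]$ and $c_M>0$ with
\begin{equation}\label{e.profile}
J([\grad\Gamma])\ge\lambda|[\grad\Gamma]|^2+|[S]|^2-C_0|[\psi_U]|^2,
\end{equation}
where $S=\big(M^{-1}\psi_V(\cdot/M),\ M^{-2}\psi_V(\cdot/M^2),\ c_M\psi_W\big)$.
\end{prop}

Note that \eqref{e.profile} forces $\Gamma\ne0$. We fix a compact set $Z\subset\cone$ containing $\supp\Gamma$, $\supp S$ and $B(i,\frac15)$.

\section{Cells near a Cantor set of irrational directions}\label{sec: cells}

Fix $0<\mu<1/6$ and let $\delta=(1-6\mu)/4$. The construction has parameters, which are chosen in the order
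\begin{equation}\label{e.order}
M\hbox{ large},\quad\eta\hbox{ small},\quad\kappa_0\hbox{ small},\quad K\hbox{ large},\quad L\hbox{ large},\quad\theta\hbox{ small},\quad\omega_*\hbox{ small}.
\end{equation}
None of them depends on $\Omega$ or $\e$. Constants $C_M$ may depend on $M$, $\Gamma$ and $Z$. Constants $C_*$ may also depend on $\eta,\kappa_0,K,L$, but not on $\theta$, $\omega_*$, $\Omega$ or $\e$.

\subsection{The Farey tree} Let $\mathcal A$ be the set of matrices $B=\left(\begin{smallmatrix}q&q'\\p&p'\end{smallmatrix}\right)$ such that $p/q<p'/q'$ are consecutive Farey fractions of order $M$ in $[1,2]$ and $q,q'>M/2$. They have determinant one and entries in $[M/2,2M]$. Each coprime pair $(q,q')\in(M/2,M]^2$ occurs exactly once, so $M^2/10\le\#\mathcal A\le M^2$ for large $M$.

Matrices act on slopes by $B\alpha=(p+p'\alpha)/(q+q'\alpha)$. Each $B\in\mathcal A$ is a $4M^{-2}$-Lipschitz map of $[\frac12,3]$ into $[1,2]$, and the intervals $B[\frac12,3]$ are pairwise disjoint. Let $\Sigma=\bigcup_BB\Sigma$ be the invariant Cantor set. It has positive Hausdorff dimension. Fix a point $\alpha_*\in\Sigma$.

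For a word $\nu$ in the alphabet $\mathcal A$, possibly empty, let $|\nu|$ be its length and $B_\nu$ the product of its letters. Write the first row of $B_\nu$ as $r_\nu\beta_\nu$, where $\beta_\nu=(\beta_1,\beta_2)$ and $\beta_1+\beta_2=1$. Appending a letter gives
\begin{equation}\label{e.ell}
r_{\nu B}=\ell r_\nu,\qquad\beta_{\nu B}=\ell^{-1}\beta_\nu B,\qquad\ell=\beta_1(q+q')+\beta_2(p+p')\in[M,4M].
\end{equation}
As functions of $\beta_\nu$, the vector $\beta_{\nu B}$ is $M^{-2}$-Lipschitz and $\log\ell$ is $C$-Lipschitz. We also have
\begin{equation}\label{e.mobius}
r_\nu^2(B_\nu\alpha-B_\nu\alpha')=\frac{\alpha-\alpha'}{(\beta_1+\beta_2\alpha)(\beta_1+\beta_2\alpha')}.
\end{equation}
A rational number in $B_\nu[\frac12,3]$ has denominator at least $r_\nu$. Hence $\Sigma$ contains no rational numbers.

\subsection{The boundary seen from a word} Let $\Omega$ be uniformly convex. The part of the lower boundary of $\Omega_\e$ with slopes in $[0,4]$ is a graph $y_2=H(y_1)$, and $H''$ is comparable to $\e$ with constants depending on $\Omega$. Fix $\Lambda_\Omega\ge1$ such that $H''+|H'''|/H''\le\Lambda_\Omega\e$. For a word $\nu$ and a point $p\in\R^2$ define
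\begin{gather*}
\alpha=H'(p_1),\qquad\kappa=r_\nu^3H''(p_1),\qquad s=r_\nu(p_2-H(p_1)),\\
\gamma=r_\nu(-\alpha,1)B_\nu,\qquad\hat\alpha=B_\nu^{-1}\alpha=-\gamma_1/\gamma_2.
\end{gather*}
The matrix with rows $\beta_\nu$ and $\gamma$ has determinant one, so $1/\gamma_2=\beta_1+\beta_2\hat\alpha$. If $\hat\alpha\in[\frac12,3]$ then $\gamma_2\in[\frac13,2]$, and this matrix and its inverse are bounded.

Replacing $\nu$ by $\nu B$, at the same point $p$, has the effect
\begin{equation}\label{e.renorm}
(\alpha,\kappa,s,\gamma)\longmapsto(\alpha,\ \ell^3\kappa,\ \ell s,\ \ell\gamma B).
\end{equation}
Next keep $\nu$ and replace $p$ by $p+B_\nu n$, $n\in\R^2$. The abscissa moves by $r_\nu\tau$, where $\tau=\beta_\nu\cdot n$. If $\kappa\le1$ and $|\tau|\le C_M$, Taylor's formula gives
\begin{equation}\label{e.shift}
(\alpha,\kappa,s,\gamma)\longmapsto(\alpha,\ \kappa,\ s+\gamma\cdot n-\tfrac12\kappa\tau^2,\ \gamma-\kappa\tau\beta_\nu)+O(C_M\Lambda_\Omega\e r_\nu).
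\end{equation}
We will only use this when $\Lambda_\Omega\e r_\nu$ is very small.

\subsection{Lattice cells and arc cells} Each cell $b$ has a word $\nu_b$, an apex $y_b$ on the graph of $H$, a scale $\rho_b$, an amplitude $A_b$, a gauge $\|b\|$ and a state $\sigma_b\in\R^6$. On $\R^6$ we use the maximum norm.

A \emph{lattice cell} is a pair $b=(\nu,p)$, with $p\in\Z^2$, such that
\[ \|b\|:=\max\{|s|/10,\ \dist(\hat\alpha,\Sigma)/\eta,\ \kappa/\kappa_0\}\le4.\]
For such a cell we set
\[ y_b=(p_1,H(p_1)),\qquad\rho_b=r_\nu,\qquad A_b=\theta r_\nu^{-1/2-\delta},\qquad\sigma_b=(0,\alpha,\kappa,s,\gamma).\]

An \emph{arc cell} is a word $b=\nu$. Its apex $y_b$ is the point of the graph with slope $\alpha=B_\nu\alpha_*$, and $\kappa$ and $H''$ are evaluated there. We require
\[ |\nu|\ge k_0\qquad\hbox{and}\qquad\|b\|:=\kappa\kappa_0/(400M^3)\le4,\]
where $k_0=k_0(\Omega)\ge1$ is fixed below. We set
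\[ \rho_b=\frac{100r_\nu}\kappa=\frac{100}{r_\nu^2H''},\qquad A_b=\theta^2r_\nu^{-1/2-\delta}\kappa^{-\mu}=\theta^2r_\nu^{-1+\delta}(H'')^{-\mu},\]
and $\sigma_b=(1,\alpha,\kappa,0,0,0)$. Arc cells with $|\nu|=k_0$ are called \emph{top} cells.

We write $\alpha_b,\kappa_b,\dots$ for the quantities attached to $b$. A cell is \emph{central} if $\|b\|\le1$. Its weight is $\chi_b=\min\{1,(3-\|b\|)_+\}$. The gauge is a locally Lipschitz function of the state. We take $K$ much larger than its Lipschitz constant near the bounded set of possible states. Finally let
\[ v_b=A_b/\rho_b,\qquad\zeta_b(y)=(y-y_b)/\rho_b,\qquad\omega_b=\Lambda_\Omega\e\rho_b.\]
Over a horizontal distance $t\rho_b$, both $H'$ and $\log H''$ change by at most $t\omega_b$. We say that $b$ is \emph{near} $y$ if $\zeta_b(y)\in Z$.

Lattice cells have $\omega_b\le C_\Omega\e^{2/3}$, and arc cells have $\omega_b\le C_\Omega M^{-2k_0}$. We choose $k_0$, and then $\e_0(\Omega)\le\omega_*/\Lambda_\Omega$, so that the following holds for $\e\le\e_0$. Every cell satisfies $\omega_b\le\omega_*$ and $y_b+\rho_bZ\subset\Omega_\e$, and $r_\nu^3H''<1$ whenever $|\nu|\le k_0$. From now on $\e\le\e_0(\Omega)$. There are finitely many cells.

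\subsection{Labels} Pad every word on the left with infinitely many blank letters. The \emph{tag} of $\nu$ consists of $|\nu|\bmod L$ and the last $L$ letters.

\begin{lem}\label{lem: sep}
There is $\eta_0=\eta_0(M)\in(0,1)$ such that two distinct cells $b,c$ near the same point have different tags or satisfy $|\sigma_b-\sigma_c|\ge\eta_0$.
\end{lem}

\begin{proof}
We may assume that the cells have the same type and the same tag. The height of the point above the graph is comparable to both scales. So $\rho_b$ and $\rho_c$ are comparable and $|y_b-y_c|\le C_M\rho_b$. For either type it follows that $r_{\nu_b}$ and $r_{\nu_c}$ are comparable and that $|\alpha_b-\alpha_c|\le C_Mr_{\nu_b}^{-2}$.

Let $\nu_0$ be the longest common prefix of the two words. If it is shorter than both, then $B_{\nu_0}^{-1}\alpha_b$ and $B_{\nu_0}^{-1}\alpha_c$ lie in different intervals $B[\frac12,3]$. Then $|\alpha_b-\alpha_c|\ge c_Mr_{\nu_0}^{-2}$ by \eqref{e.mobius}. So in all cases both words extend $\nu_0$ by at most $C_M$ letters. For large $L$, equality of the tags gives $\nu_b=\nu_c$.

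Thus $b=(\nu,p)$ and $c=(\nu,p+B_\nu n)$ are lattice cells, with $n\in\Z^2\setminus\{0\}$ and $|\beta_\nu\cdot n|\le C_M$. By \eqref{e.shift} also $|\gamma_b\cdot n|\le C_M$, and so $|n|\le C_M$. The compact set $\Sigma$ contains no rationals. Hence, for small $\eta$,
\[ |\gamma_b\cdot n|\ge\tfrac13|n_2-\hat\alpha_bn_1|\ge2\eta_0 \]
with $\eta_0$ depending only on $M$. For small $\kappa_0$ and $\omega_*$, \eqref{e.shift} now gives $|s_b-s_c|\ge\eta_0$.
\end{proof}

Let $\dd(\nu,\nu')=1$ if the tags differ. Otherwise let $\dd(\nu,\nu')=4^{L-j}$, where $j\in[L,\infty]$ is the number of final letters which the padded words share. Appending the same letter to both words does not increase $\dd$. If $\dd<1$, deleting their common last letter multiplies $\dd$ by $4$. By the contraction property in \eqref{e.ell},
\begin{equation}\label{e.beta}
|\beta_\nu-\beta_{\nu'}|\le2\cdot4^{-L}\dd(\nu,\nu')\quad\hbox{if the tags agree.}
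\end{equation}

We encode words and states by unit vectors with nonnegative entries. Let $l_j(\nu)$ be the $j$th letter from the right, and put
\[ \mathbf u(\nu)=\sum_{j\ge0}4^{-j}\mathbf e_{l_{L+1+j}(\nu)},\qquad\mathbf w(\nu)=\mathbf e_{\mathrm{tag}(\nu)}\otimes\frac{\mathbf u(\nu)}{|\mathbf u(\nu)|}.\]
Suppose two such sums $\mathbf u,\mathbf u'$ first differ in the $j$th term. Then $\mathbf u-\mathbf u'$ has norm at most $C4^{-j}$, and has entries of both signs of modulus at least $\frac234^{-j}$. Since $\mathbf u'\ge0$, it follows that $|\mathbf u-t\mathbf u'|\ge\frac234^{-j}$ for all real $t$. Therefore $|\mathbf w(\nu)-\mathbf w(\nu')|\asymp\dd(\nu,\nu')$, with constants independent of the size of the alphabet.

Let $\varphi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\varphi(t)=0$ otherwise. The unit vector
\[ \iota(\sigma)=\Big(\prod_{j=1}^6\varphi(K\sigma_j-k_j)\Big)_{k\in\Z^6} \]
satisfies $|\iota(\sigma)-\iota(\sigma')|\asymp\min\{1,K|\sigma-\sigma'|\}$. States are bounded, so only a fixed finite set of indices $k$ is needed. The \emph{label} of $b$ is $\mm_b=\iota(\sigma_b)\otimes\mathbf w(\nu_b)$, and
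\begin{equation}\label{e.label}
|\mm_b-\mm_{b'}|\asymp\min\{1,\ K|\sigma_b-\sigma_{b'}|+\dd(\nu_b,\nu_{b'})\}.
\end{equation}
We require $K\eta_0>10$. Then distinct cells near the same point have labels with disjoint supports. In particular at most $C_*$ cells are near any point.

\subsection{The approximate solution} Define
\[ f=\sum_b\chi_bA_b\,\Gamma(\zeta_b)\otimes\mm_b,\qquad\err(y)^2=\sum_{b\ \mathrm{near}\ y}v_b^2\big(\omega_b^2+\mathbf 1_{\{b\ \mathrm{top}\}}\big).\]
The map $f$ is smooth and compactly supported in $\Omega_\e$. The number $N$ of real components of $(w,f)$ is independent of $\Omega$ and $\e$, and $(w,f)=g$ on $\partial\Omega_\e$.

\begin{lem}\label{lem: error}
We have $\|\err\|_{L^2(\Omega_\e)}+\|f(\cdot/\e)\|_{L^2(\Omega)}\le C\e^{-\mu}$, with $C$ depending on $\Omega$ and on the parameters.
\end{lem}

\begin{proof}
In this proof $C$ has the stated dependence. Both squared norms are at most $C\sum_bA_b^2(\omega_b^2+\mathbf 1_{\{b\ \mathrm{top}\}})$.

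The abscissas of the lattice cells with word $\nu$ lie in an interval of length $C\e^{-1}r_\nu^{-2}$, by \eqref{e.mobius}. By \eqref{e.shift}, each subinterval of length $r_\nu$ accounts for a bounded number of these cells. There are none unless $\e r_\nu^3\le C$. So there are at most $C\e^{-1}r_\nu^{-3}$ of them, and they contribute at most $C\e r_\nu^{-2-2\delta}$.

An arc cell has $A_b^2\omega_b^2\le C\e^{-2\mu}r_\nu^{-6+2\delta}$. Both bounds are summable, since there are at most $M^{2k}$ words of length $k$ and each has $r_\nu\ge M^k$. The top cells contribute at most $C\e^{-2\mu}$.
\end{proof}

\section{Monotonicity Estimate for the Approximate Solutions}\label{sec: monotone}

Let $Q(P^0,P^1)=|P^0|^2+J(P^1)$ and $X(y)=(P^0(y),\grad f(y))$. We compare two configurations $(\Omega,\e)$ and $(\Omega',\e')$. Primes mark the objects belonging to the second.

\begin{prop}\label{prop: monotone}
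The parameters \eqref{e.order} can be chosen so that, for any two configurations and all $y\in\Omega_\e$, $y'\in\Omega'_{\e'}$, $t,t'>0$,
\[ Q\big(tX(y)-t'X'(y')\big)\ge\lambda|tX(y)-t'X'(y')|^2-C_*\big(t^2\err(y)^2+t'^2\err'(y')^2\big).\]
\end{prop}

In this section $y$ and $y'$ are fixed. We absorb $t$ into $v_b$, $P^0$ and $\err$, and $t'$ into their primed versions. For a function $G$ supported in $Z$ write
\[ \{G\}=\sum_b\chi_bv_bG(\zeta_b)\otimes\mm_b-\sum_{b'}\chi_{b'}v_{b'}G(\zeta_{b'})\otimes\mm_{b'}.\]
In each coordinate of the label space, each of the two sums has at most one nonzero term, and its coefficient is nonnegative. So we may apply \eqref{e.profile} in each coordinate and add, to get
\begin{equation}\label{e.summed}
J(\{\grad\Gamma\})\ge\lambda|\{\grad\Gamma\}|^2+|\{S\}|^2-C_0|\{\psi_U\}|^2.
\end{equation}
Here $\{\grad\Gamma\}=t\grad f(y)-t'\grad f'(y')$. We have to absorb the last term.

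\subsection{Reading the labels} For cells $b$ of the first configuration and $b'$ of the second, put
\begin{gather*}
D_n(b,b')=|1-v_{b'}/v_b|+n^{-1}|\zeta_b-\zeta_{b'}|+K|\sigma_b-\sigma_{b'}|+\dd(\nu_b,\nu_{b'}),\\
D_n(b)=\min\{1,\ \min_{b'}D_n(b,b')\}.
\end{gather*}
Define $D_n(b')$ by exchanging the configurations. Call a cell $b$ \emph{receiving} if $\zeta_b\in U$ and $\chi_b>0$.

\begin{lem}\label{lem: read}
We have
\begin{equation}\label{e.intake}
|\{\psi_U\}|^2\le C\sum_{b\ \mathrm{receiving}}v_b^2D_1(b)^2+C\sum_{b'\ \mathrm{receiving}}v_{b'}^2D_1(b')^2.
\end{equation}
For $n\in\{M,M^2\}$, with the sums taken over central cells of either one configuration,
\begin{equation}\label{e.supply}
\sum_{\zeta_c\in nV_0}n^{-2}v_c^2D_n(c)^2\le C|\{S\}|^2,\qquad\sum_{\zeta_c\in W_0}v_c^2D_1(c)^2\le C_M|\{S\}|^2.
\end{equation}
\end{lem}

\begin{proof}
If the supports of two labels meet, then the tags agree and the states are within $2/K$. So by Lemma~\ref{lem: sep} any label meets the label of at most one cell near $y'$, and of at most one cell near $y$.

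Consequently $\{\psi_U\}$ splits into orthogonal pieces. Each comes from a single receiving cell, or from a pair $b,b'$ of receiving cells whose labels meet. By symmetry consider a single cell $b$, or a pair with $v_b\ge v_{b'}$. The piece has norm at most $Cv_b$, so we may assume $D_1(b)<1/10$. The cell $b''$ attaining $D_1(b)$ is then near $y'$, and its label meets that of $b$. For a pair this forces $b''=b'$. For a single cell it shows that $b''$ is not receiving. In both cases the piece equals
\[ \chi_bv_b\psi_U(\zeta_b)\otimes\mm_b-\chi_{b''}v_{b''}\psi_U(\zeta_{b''})\otimes\mm_{b''}.\]
Its norm is at most $Cv_bD_1(b)$, by \eqref{e.label} and because $|\chi_b-\chi_{b''}|\le K|\sigma_b-\sigma_{b''}|$. This proves \eqref{e.intake}.

Now let $c$ be central with $\zeta_c\in nV_0$. Consider the block of coordinates with the tag of $c$ and with $|k-K\sigma_c|\le3$. The blocks of different cells near $y$ are disjoint, and each meets the label of at most one cell $c'$ near $y'$.

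If no such label meets the support of $\mm_c$, the part of $\{\psi_V(\cdot/n)\}$ in the block has norm at least $v_c/C$. Otherwise $\mm_{c'}$ is supported in the block, and $\chi_{c'}=1$ since $|\sigma_c-\sigma_{c'}|\le2/K$. Then \eqref{e.probe} and \eqref{e.label} bound this part from below by $v_cD_n(c)/C$. Summing the squares gives the first part of \eqref{e.supply}. The second part is proved in the same way with $\psi_W$.
\end{proof}

\subsection{A cell is determined by its suppliers} This is the central estimate. It matters that the constants $C$ in $(i)$ and $(ii)$ do not depend on $M$. Write $\bar\err=\err+\err'$.

\begin{lem}\label{lem: feed}
Let $b$ be a receiving cell.
\begin{enumerate}[$(i)$]
\item \textup{(Lattice cells)} If $b=(\nu B,p)$ then, summing over the central lattice cells $c$ with word $\nu$ and $\zeta_c\in MV_0$,
\[ v_b^2D_1(b)^2\le CM^{-2\delta}\sum_cM^{-2}v_c^2D_M(c)^2+C_*\bar\err^2.\]
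\item \textup{(Large arc cells)} If $b=\nu$ and $\kappa_b\le2/\kappa_0$, then each $c=\nu B$, $B\in\mathcal A$, is a central arc cell with $\zeta_c\in M^2V_0$. Summing over these,
\[ v_b^2D_1(b)^2\le CM^{-2\delta}\sum_cM^{-4}v_c^2D_{M^2}(c)^2+C_*\bar\err^2.\]
\item \textup{(Small arc cells)} If $b=\nu$ and $\kappa_b>2/\kappa_0$, there is a central lattice cell $c$ with $\zeta_c\in W_0$ and
\[ v_bD_1(b)\le C_*\theta\,v_cD_1(c)+C_*\bar\err.\]
\item \textup{(The first layer)} If $b=(\emptyset,p)$, then $v_bD_1(b)\le C_*\theta|P^0-P^{0\prime}|+C_*\bar\err$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first three cases we will find cells $c$ near $y$ and $c'$ near $y'$ with $v_{c'}\asymp v_c$ and $v_b\le C_*v_c$. We then write $\omega=\omega_c+\omega_{c'}$, and use that $v_b\omega\le C_*\bar\err$.

\medskip
\noindent{\it Lattice cells.} Let $c_0=(\nu,p)$, and write $\beta,\gamma,\hat\alpha$ for its data. By \eqref{e.renorm} and the contraction of slopes, $\|c_0\|\le3/M$. For integers $|j|\le M/400$ put
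\[ n^j=(j,\lfloor j\hat\alpha\rfloor),\qquad\tau_j=\beta\cdot n^j,\qquad c_j=(\nu,p+B_\nu n^j).\]
Then $|\gamma\cdot n^j|\le2$ and $|\tau_j-j/\gamma_2|\le1$, so $|\tau_j|\le M/100$. By \eqref{e.shift} each $c_j$ is a central cell when $\kappa_0$ and $\omega_*$ are small. Its apex is within $\rho_b/20$ of $y_b$. Hence $\zeta_{c_j}\in\ell\overline B(i,\frac1{10})\subset MV_0$.

Let $e_j=D_M(c_j)$ and let $\bar e^2$ be the average of the $e_j^2$. Since $v_b=\ell^{-3/2-\delta}v_{c_j}$,
\begin{equation}\label{e.budget}
v_b^2(M\bar e)^2\le CM^{-2\delta}\sum_jM^{-2}v_{c_j}^2e_j^2.
\end{equation}
So we may assume $M\bar e\le1$. Then every $e_j\le M^{1/2}\bar e\le M^{-1/2}$, and $e_j$ is attained by a lattice cell $c_j'$ near $y'$. Write $c_0'=(\nu',p')$ and $\omega=\omega_{c_0}+\omega_{c_0'}$.

We claim that $c_j'=(\nu',p'+B_{\nu'}n^j)$. By \eqref{e.shift} and \eqref{e.beta}, the state of the pair on the right is within $C_M(K^{-1}+4^{-L}+\omega_*)$ of $\sigma_{c_j}$. So this pair is a cell, it has the same tag as $c_j'$, and its state is at distance less than $\eta_0$ from $\sigma_{c_j'}$. Its apex is within $Mr_{\nu'}/20$ of that of $c_0'$, so its value of $\zeta$ lies in $MV$ and it is near $y'$. The claim follows from Lemma~\ref{lem: sep}.

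Let $\Delta$ denote the difference between a quantity for $c_0$ and the same quantity for $c_0'$. By \eqref{e.beta}, $|\Delta\beta|\le C_M4^{-L}\bar e$. Since $L$ is chosen after $K$, all terms $C_MK|\Delta\beta|$ below are at most $\bar e$. The identity $\det(\beta,\gamma)=1$ holds in both configurations, so $\Delta\gamma=m\beta+O(|\Delta\beta|)$ for some real $m$. We know that $K|s_{c_j}-s_{c_j'}|\le e_j$. By the claim and \eqref{e.shift}, this gives
\[ K\big|\Delta s+m\tau_j-\tfrac12\tau_j^2\Delta\kappa\big|\le e_j+\bar e+C_*\omega.\]
Divide the range of $j$ into five equal parts. In the first, third and fifth choose an index with $e_j\le C\bar e$. The three numbers $\tau_j/M$ are bounded, and separated by an absolute constant. Lagrange interpolation therefore yields
\begin{equation}\label{e.parabola}
K\big(|\Delta s|+M|\Delta\gamma|+M^2|\Delta\kappa|\big)\le C\bar e+C_*\omega.
\end{equation}

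Put $b'=(\nu'B,p')$. The map \eqref{e.renorm} magnifies $s$, $\gamma$ and $\kappa$ by at most $CM$, $CM^2$ and $CM^3$. Moreover $K|\Delta\alpha|\le e_0\le M\bar e$. So \eqref{e.parabola} gives
\[ K|\sigma_b-\sigma_{b'}|\le CM\bar e+C_*\omega.\]
In particular $b'$ is a cell, since $\|b\|\le3$. Finally $\zeta_b=\zeta_{c_0}/\ell$ and $v_b=\ell^{-3/2-\delta}v_{c_0}$, and likewise for $b'$. So the other three terms of $D_1(b,b')$ are at most $Ce_0$. Thus $D_1(b)\le CM\bar e+C_*\omega$, and \eqref{e.budget} proves $(i)$.

\medskip
\noindent{\it Large arc cells.} Let $c=\nu B$. By \eqref{e.mobius}, $\Upsilon=r_\nu^2(\alpha_c-\alpha_b)$ has modulus at most one and, for fixed $B$, is a $C$-Lipschitz function of $\beta_\nu$. Up to errors of size $C_*\omega_c$, the definitions give
\begin{equation}\label{e.parent}
\alpha_b=\alpha_c,\quad\kappa_b=\ell^{-3}\kappa_c,\quad\frac{v_b}{v_c}=\ell^{-1-\delta},\quad\zeta_b=\ell^{-2}\zeta_c+\frac{\Upsilon}{100}(1+i\alpha_c).
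\end{equation}
It follows that $c$ is central and that $\zeta_c\in M^2V_0$.

Choose $B$ so that $e=D_{M^2}(c)$ is least. Since $\#\mathcal A\ge M^2/10$, the first term on the right of $(ii)$ bounds $v_b^2e^2$. So we may assume that $e$ is smaller than a suitable absolute constant. Then $e$ is attained by an arc cell $c'=\nu'B$ near $y'$, and $\dd(\nu,\nu')\le4e$.

If $c'$ is a top cell, then $v_b\le Cv_{c'}\le C\err'$ and we are done. Otherwise $b'=\nu'$ is an arc cell, and it is related to $c'$ by \eqref{e.parent} as well. Subtract the two sets of formulas and use \eqref{e.beta} with $L$ large. This gives $D_1(b,b')\le Ce+C_*\omega$, which proves $(ii)$.

\medskip
\noindent{\it Small arc cells.} Here $2/\kappa_0<\kappa_b\le C_*$. So $\rho_b/r_\nu<100$, while $\rho_b^3=10^6/(\kappa_b^2H'')$ is large. Hence we can write $\nu=\nu_0\nu_1$ with $100\le\rho_b/r_{\nu_0}\le400M$. Equivalently $\kappa_b\le r_\nu/r_{\nu_0}\le4M\kappa_b$, and in particular $|\nu_1|\le C_*$.

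For the word $\nu_0$ and the point $y_b$ we have
\[ s=0,\qquad\hat\alpha=\alpha_1:=B_{\nu_1}\alpha_*\in\Sigma,\qquad1/C_*\le\kappa\le\kappa_b^{-2}\le\kappa_0/4.\]
Take $p\in\Z^2\cap(y_b+B_{\nu_0}[0,1)^2)$. By \eqref{e.shift}, $c=(\nu_0,p)$ is a central lattice cell. Its apex is within $\rho_b/20$ of $y_b$, so $\zeta_c\in W_0$. Also $v_b\le C_*\theta v_c$.

Conversely, $b$ can be recovered from $c$ and $\nu_1$. The ratio $r_\nu/r_{\nu_0}$ is the sum of the entries of $\beta_{\nu_0}B_{\nu_1}$. Up to errors $C_*\omega_c$, we have $\alpha_b=\alpha_c$ and $\kappa_b=(r_\nu/r_{\nu_0})^3\kappa_c$, and by \eqref{e.shift}
\[ \frac{y_b-y_c}{\rho_c}=\frac{\gamma_c\cdot(1,\alpha_1)}{\kappa_c\,\beta_{\nu_0}\cdot(1,\alpha_1)}\,(1+i\alpha_c).\]
So, up to such errors, $\sigma_b$, $\zeta_b$ and $\log(v_b/(\theta v_c))$ are functions of $(\sigma_c,\zeta_c,\beta_{\nu_0})$. These functions are $C_*$-Lipschitz on a neighborhood of size $1/C_*$.

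We may assume that $D_1(c)$ is smaller than a suitable $1/C_*$. Let $c'=(\nu_0',p')$ attain it, and put $b'=\nu_0'\nu_1$. The same formulas hold for $b'$ and $c'$. They show that $\|b'\|\le4$ and $\kappa_{b'}>1$. The latter forces the length of $b'$ to exceed $k_0(\Omega')$, so $b'$ is an arc cell. They also give $D_1(b,b')\le C_*(D_1(c)+\omega)$, which proves $(iii)$.

\medskip
\noindent{\it The first layer.} Here $v_b=\theta t$, and in \eqref{e.P0} we have $h\asymp1$ and $T_1,T_2\ge c$. Let $e=|P^0-P^{0\prime}|/t$, which we may assume smaller than a suitable $1/C_*$. The three numbers $P_\xi^+$ have modulus comparable to $t$. So their primed versions do not vanish, and $T_1',T_2'>0$.

These three numbers determine the parameters in \eqref{e.P0} smoothly. First, $P^+_{(2,0)}/P^+_{(1,0)}=2E_{(1,0)}$. Next, $P^+_{(1,0)}/E_{(1,0)}=2\pi i\,t\,\bar TT_1$ gives $T$ and $t$. Then $P^+_{(0,1)}$ gives $E_{(0,1)}$, and we read off $h$ and $y^*\bmod\Z^2$. Hence for some $k\in\Z^2$,
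\[ |1-t'/t|+|T-T'|+|h-h'|+|y^{*\prime}-y^*-k|\le Ce.\]
At bounded distance from $y^*$ and $y^{*\prime}$, the two boundaries agree in $C^2$ with their tangent lines up to $C\Lambda_\Omega\e$ and $C\Lambda_{\Omega'}\e'$. So $b'=(\emptyset,p+k)$ is a cell near $y'$, and $D_1(b,b')\le C_*(e+\omega_b+\omega_{b'})$. This proves $(iv)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: monotone}]
We sum Lemma~\ref{lem: feed} over the receiving cells, so we need to know how often a given cell $c$ is used. In $(ii)$ it is used at most once. In $(iii)$ and $(iv)$ it suffices that there are at most $C_*$ receiving cells.

For $(i)$, consider all receiving lattice cells whose word is $\nu$ followed by one letter. Their apexes are within $CMr_\nu$ of each other, so the slopes $B_\nu^{-1}\alpha_b$ differ by at most $CM\kappa_0$. For small $\kappa_0$ these slopes lie in the same interval $B[\frac12,3]$, so the last letter is the same. Two such cells differ by a shift $B_{\nu B}n$ with $|\beta_{\nu B}\cdot n|\le C$, and then $|n|\le C$ by \eqref{e.shift}. Thus their number is bounded by an absolute constant.

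The same applies to the second configuration. Lemmas \ref{lem: read} and \ref{lem: feed} now give
\[ C_0|\{\psi_U\}|^2\le(CM^{-2\delta}+C_*\theta^2)|\{S\}|^2+C_*\theta^2|P^0-P^{0\prime}|^2+C_*\bar\err^2.\]
We require $CM^{-2\delta}\le\frac12$, and for later use also $M^{2\delta}\ge320$. We then take $\theta$ so small that $C_*\theta^2\le\frac12$. Inserting the result in \eqref{e.summed} and adding $|P^0-P^{0\prime}|^2$ proves the proposition.
\end{proof}

\section{A Nonlinear System without Homogenized Boundary Data}\label{sec: blowup}

Let $\mathcal X$ consist of the pairs $t\,(X(y),C_*^{1/2}\err(y))$, taken over all uniformly convex $\Omega$, all $\e\le\e_0(\Omega)$, all $y\in\Omega_\e$ and all $t>0$. By Proposition~\ref{prop: monotone}, Lemma~\ref{lem: ext} applies. We fix the resulting integrand $F$. In this section constants may depend on everything except $\e$ and the integer $k$ below.

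\subsection{Energy of the true solution} Let $\Omega$ be uniformly convex and fix a word $\nu_0$ with $|\nu_0|\ge k_0$. Let $G_k$ be the union of the sets $\e(y_b+\rho_bZ)$ over the words $b=\nu_0\nu$ with $|\nu|=k$, where $y_b$ and $\rho_b$ are given by the formulas for arc cells. The set $G_k$ is a compact subset of $\Omega$ which does not depend on $\e$, and
\begin{equation}\label{e.dist}
\dist(G_k,\partial\Omega)\ge c(4M)^{-2k}.
\end{equation}

\begin{prop}\label{prop: energy}
For $\e\le\e_0$ we have $\|u^\e\|_{L^2(\Omega)}\le C\e^{-\mu}$. If also $\e(4M)^{3k}\le c$, then
\begin{equation}\label{e.signal}
\|\grad u^\e\|_{L^2(G_k)}\ge(c2^{k/2}-C)\e^{-\mu}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde u=(w,f)(\cdot/\e)$. It has the same boundary values as $u^\e$. Since $w$ is harmonic and $J$ is a null Lagrangian, $\grad\cdot DQ(\grad\tilde u)=0$. Both $DF$ and $DQ$ are Lipschitz and $1$-homogeneous, and the planar Dirichlet integral is scale invariant. So Lemmas \ref{lem: ext}, \ref{lem: harmonic} and \ref{lem: error} give
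\[ \|DF(\grad\tilde u)-DQ(\grad\tilde u)\|_{L^2(\Omega)}\le C\|\err\|_{L^2(\Omega_\e)}+C\|\grad w-P^0\|_{L^2(\Omega_\e)}\le C\e^{-\mu}.\]
Test both equations with $u^\e-\tilde u$ and use \eqref{e.convex}. This yields
\begin{equation}\label{e.close}
\|u^\e-\tilde u\|_{H^1_0(\Omega)}\le C\e^{-\mu}.
\end{equation}
The upper bound follows from Lemma~\ref{lem: error}, because $w$ is bounded.

If $\e(4M)^{3k}\le c$, all the words defining $G_k$ are central arc cells. Cells near the same point have orthogonal labels, and $\Gamma\ne0$. Hence
\[ \int_{G_k}|\grad\tilde u|^2\ge c\sum_{|\nu|=k}A_{\nu_0\nu}^2\ge c\,\e^{-2\mu}\Big(\frac{M^2}{10}(4M)^{-2+2\delta}\Big)^k\ge c\,2^k\e^{-2\mu},\]
where we used $M^{2\delta}\ge320$. Together with \eqref{e.close} this proves \eqref{e.signal}.
\end{proof}

\subsection{Proofs of the main theorems} We use Caccioppoli's inequality in the interior, and up to the boundary for the difference of two solutions with the same boundary values. Both follow from \eqref{e.convex} by the usual test function argument.

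\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose first that $\Omega$ is uniformly convex. Fix $k$ so that the right side of \eqref{e.signal} is at least $\e^{-\mu}$, and take $G_k\subset\Omega_0\Subset\Omega$. The interior Caccioppoli inequality gives $\|u^\e\|_{L^2(\Omega_0)}\ge c\,\e^{-\mu}$ for all small $\e$. The upper bound is in Proposition~\ref{prop: energy}.

Now let $\Omega$ be any smooth bounded domain. The critical values of a smooth function of one variable form a set of Hausdorff dimension zero \cite[3.4.3]{Fed}. So some $\alpha\in\Sigma$ is a regular value of the slope of $\partial\Omega$. Let $x_0$ minimize $x_2-\alpha x_1$ over $\overline\Omega$. Near $x_0$ the domain lies above a graph, which has slope $\alpha$ and positive curvature at $x_0$. So $\Omega$ coincides in some disc $B(x_0,2r)$ with a uniformly convex domain $\Omega_1$. Let $u_1^\e$ solve \eqref{e.main} in $\Omega_1$.

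Choose $\nu_0$ with $\alpha\in B_{\nu_0}\Sigma$, so long that the corresponding sets $G_k$ for $\Omega_1$ all lie in $B(x_0,r)$. We may assume $\|u^\e\|_{L^2(\Omega)}\le\e^{-\mu}$, since otherwise there is nothing to prove. The boundary Caccioppoli inequality and Proposition~\ref{prop: energy} then give
\[ \|\grad(u^\e-u_1^\e)\|_{L^2(\Omega\cap B(x_0,r))}\le C\e^{-\mu}.\]
So \eqref{e.signal} holds for $u^\e$ too, with a larger $C$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $x=(x',x'')\in\R^2\times\R^{d-2}$ and use the integrand $F_d(P',P'')=F(P')+\frac12|P''|^2$. We prove the lower bound with the exponent $\mu-C_1/m$, for large $m$, where $C_1$ depends only on $M$ and $d$. This is enough, since $\mu<1/6$ was arbitrary.

Let $u$ be the solution of the planar problem in the unit disc. By minimality $\|\grad u\|_{L^2}\le C/\e$. Put $\rho=\e^{5/m}$ and $R(x'')=(1-|x''|^{2m})^{1/2}$, so that $|R-1|+|\grad R|\le C\e^5$ for $|x''|<2\rho$. On this part of $\Omega$ define
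\[ \hat u(x)=u(x'/R)+g(x'/\e)-g(x'/(R\e)).\]
Then $\hat u=u^\e$ on $\partial\Omega\cap\{|x''|<2\rho\}$. On each slice $x''=\mathrm{const}$, the gradient of $\hat u$ differs from $(\grad u(x'/R),0)$ by $O(\e^3)$ in $L^2$. The field $(DF(\grad u(x'/R)),0)$ is divergence free. So Caccioppoli's argument with a cutoff in $x''$ gives
\[ \int_{\Omega\cap\{|x''|<\rho\}}|\grad(u^\e-\hat u)|^2\le C\rho^{-2}\int_{\Omega\cap\{|x''|<2\rho\}}|u^\e-\hat u|^2+C\rho^{d-2}.\]
We may assume $\|u^\e\|^2_{L^2(\Omega)}\le\rho^{d-2}\e^{-2\mu}$. By Proposition~\ref{prop: energy} the right side is then at most $C\rho^{d-4}\e^{-2\mu}$.

Choose $k$ with $\rho^{-3}\le2^k<2\rho^{-3}$. For large $m$ we have $\e(4M)^{3k}\to0$, so \eqref{e.signal} applies to $u$. On the set $G=\{x'/R\in G_k,\ |x''|<\rho\}$ we obtain, for small $\e$,
\[ \int_G|\grad u^\e|^2\ge c\rho^{d-5}\e^{-2\mu}.\]
By \eqref{e.dist}, $\dist(G,\partial\Omega)\ge c\rho^{6\log_2(4M)}$. The interior Caccioppoli inequality now gives
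\[ \|u^\e\|^2_{L^2(\Omega)}\ge c\rho^{d-5+12\log_2(4M)}\e^{-2\mu},\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $F$ be one of the homogeneous integrands above, and let $F_1$ be its convolution with the standard Gaussian. Then $F_1$ is real analytic and satisfies \eqref{e.convex}. Since $DF$ is Lipschitz, $|DF_1-DF|\le C$, and so $t^{-2}F_1(tP)\to F(P)$. Test the two equations with the difference of their solutions. This shows that the difference is bounded in $H_0^1(\Omega)$ uniformly in $\e$, so all the stated bounds persist. The last assertion follows because $|g|=\sqrt3$.
\end{proof}

\appendix

\section{}\label{sec: A}

\subsection{The harmonic boundary layer} Here is the computation left over from Section~\ref{sec: background}. Constants may depend on $\Omega$.

\begin{proof}[Proof of Lemma~\ref{lem: harmonic}]
By scale invariance we may work in $\Omega$. Fix $\xi$, parametrize $\partial\Omega$ by arclength as $x(s)$, and let $h$ be the distance to the boundary. Put $\phi(s)=2\pi\xi\cdot x(s)$ and $m=(\phi'^2+\e)^{1/2}$. Then $|m'|\le C$ and $|m''|\le C/m$. By uniform convexity the zeros of $\phi'$ are simple, so
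\begin{equation}\label{e.m}
\e\int m^{-3}\,ds\le C.
\end{equation}

Let $\hat w=\exp((i\phi-mh)/\e)$, cut off where $h_0/2<h<h_0$. The cutoff causes only errors of size $O(e^{-c/\sqrt\e})$. In these coordinates
\[ \Delta=\partial_h^2+(1+O(h))\partial_s^2+O(1)\partial_h+O(h)\partial_s.\]
Write $Y=mh/\e$. Using $m^2-\phi'^2=\e\le m^2$ we find $|\Delta\hat w|\le C\e^{-1}(1+Y)^2e^{-Y}$. By Hardy's inequality and \eqref{e.m},
\[ \int_\Omega|\grad(w_\xi(\cdot/\e)-\hat w)|^2\le C\int_\Omega h^2|\Delta\hat w|^2\le C+C\e\int m^{-3}\,ds\le C.\]

It remains to compare $\grad\hat w$ with $\e^{-1}P_\xi(\cdot/\e)$. The tangential and normal components of the latter are
\[ \e^{-1}(i\phi',-|\phi'|)\exp((i\phi-|\phi'|h)/\e).\]
The set $\{|\phi'|\le\sqrt\e\}$ has length at most $C\sqrt\e$. Above each of its points, the integral in $h$ of the square of either field is at most $C\e^{-1/2}$. Elsewhere $|\phi'|\ge m/2$ and $0\le m-|\phi'|\le\e/m$. There the two fields differ by at most $Cm^{-1}(1+Y)e^{-Y/2}$, and the square of this has bounded integral by \eqref{e.m}.
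\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMP} S. Armstrong, T. Kuusi, J.-C. Mourrat and C. Prange, \emph{Quantitative analysis of boundary layers in periodic homogenization}, Arch. Ration. Mech. Anal. 226 (2017).

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. 274 (2018).

\bibitem{BM} G. Barles and E. Mironescu, \emph{On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions}, Asymptot. Anal. 82 (2013).

\bibitem{Ca} S. Campanato, \emph{A maximum principle for non-linear elliptic systems: boundary fundamental estimates}, Adv. Math. 66 (1987).

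\bibitem{CP} A. Coffman and Y. Pan, \emph{Smooth counterexamples to strong unique continuation for a Beltrami system in $\C^2$}, Comm. Partial Differential Equations 37 (2012).

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fe} W. M. Feldman, \emph{Homogenization of the oscillating Dirichlet boundary condition in general domains}, J. Math. Pures Appl. 101 (2014).

\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{Continuity and discontinuity of the boundary layer tail}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{FZ} W. M. Feldman and Y. P. Zhang, \emph{Continuity properties for divergence form boundary data homogenization problems}, Anal. PDE 12 (2019); arXiv:1801.10604.

\bibitem{GVM} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. 209 (2012).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.

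\bibitem{KLS} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Homogenization of the boundary value for the Dirichlet problem}, arXiv:1201.6683.

\bibitem{LS} F. Leonetti and F. Siepe, \emph{Maximum principle for vector valued minimizers}, J. Convex Anal. 12 (2005).

\bibitem{MS} C. Mooney and O. Savin, \emph{Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. 221 (2016).

\bibitem{Mo} S. Moskow, \emph{A cell problem for the boundary density and approximation of boundary correctors in homogenization theory}, arXiv:2610.17026.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963).

\bibitem{Pr} C. Prange, \emph{Asymptotic analysis of boundary layer correctors in periodic homogenization}, SIAM J. Math. Anal. 45 (2013).

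\bibitem{Ro} J.-P. Rosay, \emph{Uniqueness in rough almost complex structures, and differential inequalities}, Ann. Inst. Fourier 60 (2010).

\bibitem{SZ1} Z. Shen and J. Zhuge, \emph{Boundary layers in periodic homogenization of Neumann problems}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{SZ2} Z. Shen and J. Zhuge, \emph{Regularity of homogenized boundary data in periodic homogenization of elliptic systems}, J. Eur. Math. Soc. 22 (2020).

\bibitem{SY} V. \v{S}ver\'ak and X. Yan, \emph{Non-Lipschitz minimizers of smooth uniformly convex functionals}, Proc. Natl. Acad. Sci. USA 99 (2002).

\bibitem{Zh} J. Zhuge, \emph{Homogenization and boundary layers in domains of finite type}, Comm. Partial Differential Equations 43 (2018).

\end{thebibliography}

\end{document}
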